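\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}

\newcommand{\m}{\boldsymbol{m}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\QQ}{\boldsymbol{Q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boK}{\mathcal{K}}
\newcommand{\boT}{\mathcal{T}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
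\newcommand{\ve}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Landau--Lifshitz--Gilbert equation in BMO:\\ a short proof by moving the pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guti\'errez and de Laire on the global well-posedness of the
Landau--Lifshitz--Gilbert equation for data with small BMO semi-norm. As a by-product, we remove their
hypothesis that the data stay away from a point of the sphere.

The pole of the stereographic projection is started at the antipode of the data and then evolves by the
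equation itself. This makes the problem semilinear in a chart that is only used on a fixed compact set.
The linear theory is reduced to Gaussian bounds, one weighted energy estimate and the John--Nirenberg inequality.

\medskip
\noindent{\em Keywords and phrases:} Landau--Lifshitz--Gilbert equation, BMO, global well-posedness,
stereographic projection, dissipative Schr\"odinger system.

\medskip
\noindent{2020 \em Mathematics Subject Classification:} 35Q60, 35A01, 35A02, 35Q56, 35R05.
\end{abstract}

\section{Introduction and main results}

This note concerns the Landau--Lifshitz--Gilbert equation
\begin{equation}\label{LLG}\tag{LLG$_\alpha$}
\partial_t\m=\beta\,\m\times\Delta\m-\alpha\,\m\times(\m\times\Delta\m),\quad\text{on }\R^N\times\R^+,
\end{equation}
which governs the magnetization $\m:\R^N\times\R^+\to\S^2$ of a ferromagnet \cite{LL,gilbert}.
Here $N\geq1$, the damping $\alpha$ lies in $(0,1]$, and the unit of time is chosen so that
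$\beta=\sqrt{1-\alpha^2}$. For $\alpha=1$ this is the heat flow for harmonic maps, which is semilinear.
For $\alpha<1$ the system is quasilinear.

Several global results are known for small data in scale-invariant spaces. Melcher~\cite{melcher}
treated gradients in $L^N$, and Lin, Lai and Wang~\cite{LLW} gradients in a Morrey space, both by
moving frames. For $\alpha=1$, the method of Koch and Tataru~\cite{KT} was applied by Koch and
Lamm~\cite{KL} to data of small oscillation, and by Wang~\cite{wang} to data with small BMO semi-norm.
Guti\'errez and de Laire~\cite{GdL} then reached BMO for every $\alpha\in(0,1]$; see also the
survey~\cite{dL}.

To state their theorem, put $Q_r(x)=B_r(x)\times(0,r^2)$ and let $X$ be the Banach space of functions
$\bv$ on $\R^N\times\R^+$ for which $\norm{\bv}_X=\sup_{t>0}\norm{\bv(t)}_{L^\infty}+[\bv]_X$ is finite, where
\[
[\bv]_X=\sup_{t>0}\sqrt t\,\norm{\grad\bv(t)}_{L^\infty}
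+\sup_{x\in\R^N,\ r>0}\Big(\frac1{r^N}\int_{Q_r(x)}\abs{\grad\bv}^2\Big)^{1/2}.
\]
A \emph{solution} of \eqref{LLG} with initial condition $\m^0$ is an $\S^2$-valued map $\m\in X$ such that
$\m(t)\to\m^0$ in $L^1_\loc$ as $t\to0^+$ and the equation holds in distributions, in its divergence form
\begin{equation}\label{weak}
\partial_t\m=\div(\alpha\grad\m+\beta\,\m\times\grad\m)+\alpha\abs{\grad\m}^2\m .
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{GdL}}]\label{thm-GdL}
For $\alpha\in(0,1]$ there are $M_1,M_2,M_3>0$, depending only on $\alpha$ and $N$, with the following
property. Fix $\QQ\in\S^2$, $\delta\in(0,2]$ and $0<\ve_0\leq M_1\delta^6$. Every
$\m^0\in L^\infty(\R^N;\S^2)$ with
\begin{equation}\label{data}
\inf_{\R^N}\abs{\m^0-\QQ}^2\geq2\delta\quad\text{and}\quad[\m^0]_{BMO}\leq\ve_0
\end{equation}
is the initial condition of exactly one solution $\m$ of \eqref{LLG} with
\begin{equation}\label{class}
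\begin{gathered}
\inf_{\R^N\times\R^+}\abs{\m-\QQ}^2\geq\frac4{1+M_2^2(M_3\delta^4+\delta^{-1})^2},\\
[\m]_X\leq4M_2(M_3\delta^4+8\delta^{-2}\ve_0).
\end{gathered}
\end{equation}
This solution is in $C^\infty(\R^N\times\R^+;\S^2)$. If $\n^0$ and $\n$ are another such datum and solution, then
\begin{equation}\label{lip}
\norm{\m-\n}_X\leq\frac{120M_2}{\delta^2}\norm{\m^0-\n^0}_{L^\infty}.
\end{equation}
\end{thm}

The proof in \cite{GdL} makes \eqref{LLG} semilinear by the stereographic projection from $\QQ$
(see \cite{LN}). That chart degenerates at $\QQ$, so the projection and its inverse have to be estimated
explicitly, and $\delta$ has to be tracked through existence, uniqueness and stability. The linear
theory there calls on the Carleson measure characterization of BMO, on Koch and Tataru's description of
$BMO^{-1}$ and on results about uniformly local spaces, each extended to a complex semigroup.

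We need none of these. The idea is to let the pole move: we take for it a second solution $\q$ of
\eqref{LLG}, with initial condition $-\m^0$, and we use the unknown
\begin{equation}\label{chart}
\P(\m,\q,\lambda)=\lambda\,\frac{\m-\q-i\,\m\times\q}{1-\m\cdot\q}\in\C^3 .
\end{equation}
For fixed $\q$ and $\lambda$ this is the stereographic projection of $\m$ from $\q$, up to an affine map.
The complex factor $\lambda$ only serves to make the range open, so that there is no constraint to
preserve. The new unknown solves a semilinear system whose initial condition is $\m^0$ itself, and it
remains in a fixed compact neighborhood of $\S^2$, where the chart has bounded derivatives.
Thus $\QQ$ and $\delta$ play no part, and the argument gives the following statement.
Theorem~\ref{thm-GdL} follows from it by a choice of constants.

\begin{thm}\label{thm-main}
For $\alpha\in(0,1]$ there are $K\geq4$ and $\eta\in(0,1]$, depending only on $\alpha$ and $N$, such that every
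$\m^0\in L^\infty(\R^N;\S^2)$ with $K[\m^0]_{BMO}\leq\eta$ is the initial condition of exactly one solution
$\m$ of \eqref{LLG} with $[\m]_X\leq\eta$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\m\in C^\infty(\R^N\times\R^+;\S^2)$ and $[\m]_X\leq K[\m^0]_{BMO}$;
\item $\fint_{B_{\sqrt t}(x)}\abs{\m(x,t)-\m^0(y)}\,dy\leq K[\m^0]_{BMO}$ for all $x\in\R^N$ and $t>0$;
\item two such solutions satisfy $\norm{\m-\n}_X\leq K\norm{\m^0-\n^0}_{L^\infty}$.
\end{enumerate}
\end{thm}

In particular the first condition in \eqref{data} is not needed for well-posedness, which answers a question
raised in \cite[Subsection~2.2]{GdL}. For $\alpha=1$ this was known from \cite{wang}. Koch and
Lamm~\cite[Sections~3 and~4.2]{KL2} have outlined another route to BMO data, for general quasilinear
systems, through kernel and Calder\'on--Zygmund estimates for variable coefficients.

Several of our ingredients are borrowed. The plan of passing to a complex coordinate and contracting in $X$
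is that of \cite{GdL}, and the spaces and the contraction come from \cite{KT,KL,wang}. Energy estimates
are used to bound the integral part of $[\,\cdot\,]_X$ in \cite[Lemma~2.2]{KL} for bounded data and in
\cite[Lemma~3.1]{wang} for the source term; an exponential weight lets us treat BMO data, the source term
and linear uniqueness together. Lemma~\ref{lem-close} is a variant of \cite[Lemma~2.1]{wang} and of the
observation in \cite{BN} that the averages of a map with small mean oscillation lie near its range.
Finally, $\P(\cdot,\cdot,1)$ is the classical identification of $\S^2\times\S^2$ minus the diagonal with
the complex sphere $\{u_1^2+u_2^2+u_3^2=1\}$. To our knowledge its use in this Cauchy problem is new.

\medskip
\noindent\textbf{Structure of the paper.}
Subsection~\ref{sub-DNLS} solves the semilinear system. Subsection~\ref{sub-LLG} studies the chart
\eqref{chart} and proves both theorems. The routine bootstrap for smoothness is in the Appendix.

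\medskip
\noindent\textbf{Notations.}
We set $\R^+=(0,\infty)$, $B_r=B_r(0)$ and $z=\alpha+i\beta$, so that $\abs z=1$. Vectors are in bold.
The constants hidden in $\lesssim$ depend only on $\alpha$, $N$ and the coefficient $\Gamma$ below, which is
fixed once and for all in \eqref{Gamma}. With $\f_{x,r}$ the mean of $\f$ on $B_r(x)$, we put
$[\f]_{BMO}=\sup_{x,r}\fint_{B_r(x)}\abs{\f-\f_{x,r}}$. The one result from harmonic analysis that we use
is the John--Nirenberg inequality \cite{JN}, in the form
\begin{equation}\label{JN}
\fint_{B_r(x)}\abs{\f-\f_{x,r}}^2\lesssim[\f]_{BMO}^2 .
\end{equation}
For every equation below, a solution is a distributional solution in $X$ that attains its initial condition in
$L^1_\loc$. For $t>0$ such a function is Lipschitz in $x$ and, by the equation, weakly continuous in $t$.
We always take its continuous representative.

\section{The Cauchy problem}

\subsection{The Cauchy problem for a dissipative Schr\"odinger system}\label{sub-DNLS}

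Let $\Gamma$ be a smooth, compactly supported function on $\C^3$ whose values are $\R$-bilinear maps
$\C^3\times\C^3\to\C^3$. We study the system
\begin{equation}\label{DNLS}\tag{DNLS}
\partial_t\bu=z\Delta\bu+g(\bu),\qquad g(\bu)=z\sum_{j=1}^N\Gamma(\bu)(\partial_j\bu,\partial_j\bu).
\end{equation}

\begin{thm}\label{thm-DNLS}
There is $C\geq1$, depending only on $\alpha$, $N$ and $\Gamma$, such that for all
$\bu^0,\bv^0\in L^\infty(\R^N;\C^3)$:
\begin{enumerate}[label=(\roman*)]
\item if $[\bu^0]_{BMO}\leq C^{-2}$, then \eqref{DNLS} has a smooth solution $\bu$ with initial condition
$\bu^0$ and $[\bu]_X\leq C[\bu^0]_{BMO}$;
\item if $\bu,\bv$ are solutions with initial conditions $\bu^0,\bv^0$ and $[\bu]_X,[\bv]_X\leq C^{-1}$, then
$\norm{\bu-\bv}_X\leq C\norm{\bu^0-\bv^0}_{L^\infty}$.
\end{enumerate}
\end{thm}

The proof rests on one linear lemma, in which the source term is measured by
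\[
\norm{\f}_Y=\sup_{t>0}t\,\norm{\f(t)}_{L^\infty}+\sup_{x\in\R^N,\ r>0}\frac1{r^N}\int_{Q_r(x)}\abs{\f}.
\]

\begin{lemma}\label{lem-linear}
If $\bu^0\in L^\infty(\R^N;\C^3)$ and $\norm{\f}_Y<\infty$, then $\partial_t\bu=z\Delta\bu+\f$ has exactly one
solution with initial condition $\bu^0$, and
\[
[\bu]_X\lesssim[\bu^0]_{BMO}+\norm{\f}_Y,\qquad\norm{\bu}_X\lesssim\norm{\bu^0}_{L^\infty}+\norm{\f}_Y.
\]
\end{lemma}

\begin{proof}
Let $\phi(y)=e^{-\abs y}$, and let $\bc_R$ be the mean of $\bu^0$ on $B_R$. For $R\geq1$ we have
$\abs{\bc_R-\bc_1}\leq R^N[\bu^0]_{BMO}$, so \eqref{JN} gives
$\int_{B_R}\abs{\bu^0-\bc_1}^2\lesssim R^{3N}[\bu^0]_{BMO}^2$. Also
$\int_0^1\int_{B_R}\abs{\f}\leq R^N\norm{\f}_Y$. Multiplying by $e^{1-R}$ and summing over $R=1,2,\dots$, we get
\begin{equation}\label{weighted}
\int\phi\,\abs{\bu^0-\bc_1}^2\lesssim[\bu^0]_{BMO}^2,\qquad\int_0^1\!\!\int\phi\,\abs{\f}\lesssim\norm{\f}_Y .
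\end{equation}

\emph{Pointwise bounds.} Let $G_t(y)=(4\pi zt)^{-N/2}e^{-\abs y^2/(4zt)}$ and
\begin{equation}\label{duhamel}
\bu=\bv+\bw,\qquad\bv(t)=G_t*\bu^0,\qquad\bw(t)=\int_0^tG_{t-s}*\f(s)\,ds .
\end{equation}
The kernel has integral $1$ and modulus $(4\pi t)^{-N/2}e^{-\alpha\abs y^2/(4t)}$. Hence
$\norm{G_t}_{L^1}+\sqrt t\,\norm{\grad G_t}_{L^1}\lesssim1$ for all $t>0$, and
$\abs{G_t}+\abs{\grad G_t}\lesssim\phi$ for $t\in[1/2,1]$. It follows that
$\abs{\bv}\lesssim\norm{\bu^0}_{L^\infty}$ and, by \eqref{weighted},
\begin{align*}
\abs{\grad\bv(0,1)}&\lesssim\int\phi\,\abs{\bu^0-\bc_1}\lesssim[\bu^0]_{BMO},\\
\abs{\bw(0,1)}+\abs{\grad\bw(0,1)}&\lesssim\int_0^{1/2}\!\!\int\phi\,\abs{\f}
+\int_{1/2}^1\frac{\norm{\f(s)}_{L^\infty}}{\sqrt{1-s}}\,ds\lesssim\norm{\f}_Y .
\end{align*}
The equation and all the norms are preserved when $\bu$ and $\f$ are replaced by $\bu(x_0+rx,r^2t)$ and
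$r^2\f(x_0+rx,r^2t)$. Therefore, everywhere,
\begin{equation}\label{pointwise}
\sqrt t\,\abs{\grad\bv}\lesssim[\bu^0]_{BMO},\qquad\abs{\bw}+\sqrt t\,\abs{\grad\bw}\lesssim\norm{\f}_Y .
\end{equation}
The integrals in \eqref{duhamel} converge absolutely, so $\bu$ satisfies the equation in distributions.
As $t\to0^+$, we have $\bv(t)\to\bu^0$ in $L^1_\loc$ because $G_t$ is an approximate identity, and
$\int\phi\abs{\bw(t)}\lesssim\int_0^t\int\phi\abs{\f}\to0$ because $\abs{G_s}*\phi\lesssim\phi$ for $s\leq1$.

\emph{Energy estimate.} Let now $\bu$ be any function that satisfies the equation and the initial condition,
with $\bu$ and $\sqrt t\,\grad\bu$ bounded. Test the equation with $2\phi\bar{\bu}$ and take real parts.
Since $\abs{\grad\phi}=\phi$ and
$2\abs{\bu}\abs{\grad\bu}\leq\alpha\abs{\grad\bu}^2+\alpha^{-1}\abs{\bu}^2$, we obtain for a.e.\ $t>0$
\[
\frac d{dt}\int\phi\abs{\bu}^2+\alpha\int\phi\abs{\grad\bu}^2
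\leq\frac1\alpha\int\phi\abs{\bu}^2+2\int\phi\abs{\bu}\abs{\f}.
\]
By Gronwall's lemma,
\begin{equation}\label{energy}
\sup_{0<t\leq1}\int\phi\abs{\bu(t)}^2+\int_0^1\!\!\int\phi\abs{\grad\bu}^2
\lesssim\int\phi\abs{\bu^0}^2+\int_0^1\!\!\int\phi\abs{\bu}\abs{\f}.
\end{equation}
Apply this to $\bv-\bc_1$, which has no source term, and to $\bw$, which has zero initial condition.
In view of \eqref{weighted} and \eqref{pointwise},
\[
\int_{Q_1(0)}\abs{\grad\bv}^2\lesssim[\bu^0]_{BMO}^2,\qquad\int_{Q_1(0)}\abs{\grad\bw}^2\lesssim\norm{\f}_Y^2 .
\]
Both bounds of the lemma follow by rescaling, since $[\bu^0]_{BMO}\leq2\norm{\bu^0}_{L^\infty}$.
Applying \eqref{energy} to the rescaled difference of two solutions gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-DNLS}]
As $\Gamma$ is bounded and Lipschitz, $\abs{g(\bu)}\lesssim\abs{\grad\bu}^2$ and
\[
\abs{g(\bu)-g(\bv)}\lesssim\abs{\bu-\bv}\abs{\grad\bu}^2+(\abs{\grad\bu}+\abs{\grad\bv})\abs{\grad\bu-\grad\bv}.
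\]
By the Cauchy--Schwarz inequality, $\norm{\,\abs{\grad\bu}\abs{\grad\bv}\,}_Y\leq[\bu]_X[\bv]_X$.
Let $\boT_{\bu^0}(\bu)$ be the solution given by Lemma~\ref{lem-linear} with $\f=g(\bu)$.
By the uniqueness in that lemma, the solutions of \eqref{DNLS} with initial condition $\bu^0$ are exactly the
fixed points of $\boT_{\bu^0}$ in $X$. By its estimates, there is $C\geq1$ such that, whenever
$[\bu]_X,[\bv]_X\leq r\leq1$,
\begin{align*}
[\boT_{\bu^0}(\bu)]_X&\leq\tfrac C2\big([\bu^0]_{BMO}+r^2\big),\\
\norm{\boT_{\bu^0}(\bu)-\boT_{\bv^0}(\bv)}_X&\leq\tfrac C2\big(\norm{\bu^0-\bv^0}_{L^\infty}+r\norm{\bu-\bv}_X\big).
\end{align*}
Taking $r=C^{-1}$ proves (ii). Taking $r=C[\bu^0]_{BMO}\leq C^{-1}$ shows that $\boT_{\bu^0}$ is a contraction of
the closed set $\{\bu\in X:[\bu]_X\leq r\}$ into itself. Its fixed point is smooth by Lemma~\ref{lem-smooth},
which proves (i).
\end{proof}

\subsection{The moving pole and the LLG equation}\label{sub-LLG}

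Formula \eqref{chart} defines $\P$ on the six-dimensional manifold
\[
\boM=\{\bxi=(\p,\q,\lambda)\in\S^2\times\S^2\times\C:\ \p\neq\q,\ \Re\lambda>0\}\subset\R^3\times\R^3\times\C,
\]
and $\P(\p,-\p,1)=\p$. Let $\Pi_{\bxi}$ be the orthogonal projection onto the tangent space $T_{\bxi}\boM$,
and define $J_{\bxi}$ on that space by $J_{\bxi}(\bh,\bk,\mu)=(\p\times\bh,\q\times\bk,i\mu)$. The system
\begin{equation}\label{triple}
\partial_t\bxi=(\alpha+\beta J_{\bxi})\Pi_{\bxi}\Delta\bxi
\end{equation}
consists of three uncoupled equations: \eqref{LLG} for $\p$, \eqref{LLG} for $\q$, and
$\partial_t\lambda=z\Delta\lambda$. The next lemma says that $\P$ turns $J$ into the constant $i$.

\begin{lemma}\label{lem-chart}
The map $\P$ is a diffeomorphism from $\boM$ onto an open set $U\subset\C^3$, and $d\P\circ J=i\,d\P$.
\end{lemma}

\begin{proof}
Write $\bu=\P(\p,\q,\lambda)=\lambda(\ba+i\bb)$ with $\ba,\bb\in\R^3$, and let $c=\p\cdot\q$. Then
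\[
\abs{\ba}^2=\frac2{1-c},\qquad\abs{\bb}^2=\frac{1+c}{1-c},\qquad\ba\cdot\bb=0,\qquad\ba\times\bb=\frac{\p+\q}{1-c}.
\]
Hence $\lambda$ is the principal square root of $u_1^2+u_2^2+u_3^2$, and
\[
\ba+i\bb=\frac{\bu}\lambda,\qquad\p=\frac{\ba\times\bb+\ba}{\abs{\ba}^2},\qquad\q=\frac{\ba\times\bb-\ba}{\abs{\ba}^2}.
\]
These formulas give a left inverse of $\P$ that is smooth near $\P(\boM)$. As the dimensions agree, the first
claim follows.

The second claim is clear in the variable $\lambda$. Since $\P(\q,\p,\lambda)=-\P(\p,\q,\lambda)$, it remains to check
it in the variable $\p$. Since $\P$ and $J$ commute with rotations, we may take $\q=(0,0,-1)$, and then
\[
\P(\p,\q,\lambda)=\lambda\,(\zeta,-i\zeta,1),\qquad\zeta=\frac{p_1+ip_2}{1+p_3}.
\]
The stereographic projection $\zeta$ is conformal, so $d\zeta(\p\times\bh)=\pm i\,d\zeta(\bh)$ with a constant sign.
At $\p=(0,0,1)$ we have $d\zeta(\bh)=(h_1+ih_2)/2$, so the sign is $+$.
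\end{proof}

Let $\Psi=\P^{-1}$ and
\[
\boK=\{(\p,\q,\lambda)\in\boM:\ \abs{\p-\q}\geq1,\ \abs{\lambda-1}\leq1/2\}.
\]
Then $\P(\boK)$ is a compact neighborhood of $\S^2$ in $\C^3$. We fix a real cut-off $\chi\in C_c^\infty(U)$ equal to $1$
near $\P(\boK)$, and from now on we take in \eqref{DNLS}
\begin{equation}\label{Gamma}
\Gamma(\bu)=\chi(\bu)\,d\P(\bxi)\,\Pi_{\bxi}\,d^2\Psi(\bu),\qquad\bxi=\Psi(\bu),
\end{equation}
extended by zero outside $U$.

\begin{lemma}\label{lem-equiv}
Let $\bxi:\R^N\times\R^+\to\boK$ and $\bu=\P(\bxi)$. Then $[\bu]_X\lesssim[\bxi]_X\lesssim[\bu]_X$. Moreover, $\bxi$ solves
\eqref{triple} with initial condition $\bxi^0:\R^N\to\boK$ if and only if $\bu$ solves \eqref{DNLS} with initial
condition $\P(\bxi^0)$.
\end{lemma}

\begin{proof}
Near the compact sets $\boK$ and $\P(\boK)$, the maps $\P$ and $\Psi$ agree with smooth, compactly supported maps on the
ambient spaces. This gives the comparison of the semi-norms and the correspondence of the initial conditions.
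By the chain rule and \eqref{Gamma},
\[
\partial_t\bxi=d\Psi(\bu)\,\partial_t\bu,\qquad
\Pi_{\bxi}\Delta\bxi=d\Psi(\bu)\Big(\Delta\bu+\sum_j\Gamma(\bu)(\partial_j\bu,\partial_j\bu)\Big).
\]
Lemma~\ref{lem-chart} then yields
\[
\partial_t\bxi-(\alpha+\beta J_{\bxi})\Pi_{\bxi}\Delta\bxi=d\Psi(\bu)\big(\partial_t\bu-z\Delta\bu-g(\bu)\big),
\]
and the equivalence follows because $d\Psi(\bu)$ has the left inverse $d\P(\bxi)\Pi_{\bxi}$.

For maps that are only in $X$, this computation takes place in $\boH=L^2_\loc(\R^+;H^{-1}_\loc)$, which is stable under
multiplication by elements of $X$. In $\boH$ we have $\p\cdot\Delta\p=-\abs{\grad\p}^2$ and
$\p\times\Delta\p=\div(\p\times\grad\p)$, so \eqref{LLG} means \eqref{weak}. Each of the two equations puts the time
derivative of its unknown $\bv$ in $\boH$. The chain rule for $F(\bv)$, with $F$ smooth, then follows by mollification, since
the mollified maps satisfy $dF(\bv_k)\to dF(\bv)$ in $L^2_\loc(\R^+;H^1_\loc)$, while $\partial_t\bv_k$ and $\Delta\bv_k$
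converge in $\boH$.
\end{proof}

The last lemma keeps the solutions inside these compact sets.

\begin{lemma}\label{lem-close}
Let $\bv$ solve \eqref{LLG} or \eqref{DNLS}, with initial condition $\bv^0$ and $[\bv]_X\leq1$. Then, for all $x\in\R^N$
and $t>0$,
\[
\fint_{B_{\sqrt t}(x)}\abs{\bv(x,t)-\bv^0(y)}\,dy\lesssim[\bv]_X+[\bv^0]_{BMO}.
\]
\end{lemma}

\begin{proof}
After rescaling, $(x,t)=(0,1)$. Both equations have the form $\partial_t\bv=\div\bF+\f$, with
$\abs{\bF}\lesssim\abs{\grad\bv}$ and $\abs{\f}\lesssim\abs{\grad\bv}^2$. Fix a nonnegative $\theta\in C_c^\infty(B_1)$
with integral $1$. Testing the equation with $\theta$ gives
\[
\Big|\int\theta\,\bv(1)-\int\theta\,\bv^0\Big|\lesssim\int_{Q_1(0)}\big(\abs{\grad\bv}+\abs{\grad\bv}^2\big)\lesssim[\bv]_X .
\]
It remains to add the bounds $\abs{\bv(0,1)-\int\theta\,\bv(1)}\leq\norm{\grad\bv(1)}_{L^\infty}\leq[\bv]_X$ and
$\fint_{B_1}\abs{\bv^0-\int\theta\,\bv^0}\lesssim[\bv^0]_{BMO}$.
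\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\ve=[\m^0]_{BMO}\leq\eta$. No implicit constant below depends on $\eta$ or $K$, and we take $\eta$ small in terms of
these constants.

\emph{Existence.} Theorem~\ref{thm-DNLS} gives a smooth solution $\bu$ of \eqref{DNLS} with initial condition $\m^0$ and
$[\bu]_X\lesssim\ve$. By Lemma~\ref{lem-close}, $\operatorname{dist}(\bu,\S^2)\lesssim\ve$ everywhere, so $\bu$ takes its
values in $\P(\boK)$. By Lemma~\ref{lem-equiv}, the smooth map $(\m,\q,\lambda)=\Psi(\bu)$ solves \eqref{triple} with initial
condition $(\m^0,-\m^0,1)$, and $[(\m,\q,\lambda)]_X\lesssim\ve$. In particular $\m$ solves \eqref{LLG}. If $K$ is large, it
satisfies (i) and, by Lemma~\ref{lem-close}, (ii). Hence $[\m]_X\leq K\ve\leq\eta$.

\emph{Uniqueness.} Let $\n$ be a solution with initial condition $\m^0$ and $[\n]_X\leq\eta$. We project it from the same
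pole $\q$. Average the inequality
\[
2=\abs{2\m^0(y)}\leq\abs{\n(x,t)-\q(x,t)}+\abs{\n(x,t)-\m^0(y)}+\abs{\q(x,t)+\m^0(y)}
\]
over $y\in B_{\sqrt t}(x)$. By Lemma~\ref{lem-close} the last two terms contribute $\lesssim\eta$, so $\abs{\n-\q}\geq1$.
Thus $(\n,\q,\lambda)$ is a $\boK$-valued solution of \eqref{triple}. By Lemma~\ref{lem-equiv}, $\bv=\P(\n,\q,\lambda)$ solves
\eqref{DNLS} with initial condition $\m^0$, and $[\bv]_X\lesssim\eta$. Theorem~\ref{thm-DNLS}(ii) gives $\bv=\bu$, whence $\n=\m$.

\emph{Dependence on the data.} The solutions with data $\m^0$ and $\n^0$ are $\m=F(\bu)$ and $\n=F(\bv)$, where
$F\in C_c^\infty(\C^3;\R^3)$ is the first component of $\chi\Psi$, and $\bu,\bv$ are the small solutions of \eqref{DNLS} with the
same data. We have
\[
\abs{\m-\n}\lesssim\abs{\bu-\bv},\qquad\abs{\grad\m-\grad\n}\lesssim\abs{\grad\bu-\grad\bv}+\abs{\bu-\bv}\abs{\grad\bu}.
\]
So $\norm{\m-\n}_X\lesssim\norm{\bu-\bv}_X\lesssim\norm{\m^0-\n^0}_{L^\infty}$ by Theorem~\ref{thm-DNLS}(ii). This is (iii), for $K$ large.
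\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-GdL}]
Take $M_2=K$ and $M_1=M_3=\eta/(576K)$. Since $\delta\leq2$ and $\ve_0\leq M_1\delta^6$,
\[
K\ve_0\leq4M_2(M_3\delta^4+8\delta^{-2}\ve_0)\leq36KM_1\delta^4\leq\eta .
\]
Hence Theorem~\ref{thm-main} applies to all data satisfying \eqref{data}. Its solution $\m$ is smooth and satisfies the second
bound in \eqref{class}, and no other solution does. Next, $K\ve_0\leq\delta^6/576\leq\sqrt{\delta/2}$, so (ii) and \eqref{data} give
$\abs{\m-\QQ}\geq\sqrt{2\delta}-K\ve_0\geq\sqrt{\delta/2}$ everywhere. As $K\geq4$,
\[
\abs{\m-\QQ}^2\geq\frac\delta2\geq\frac{4\delta^2}{K^2}\geq\frac4{1+M_2^2(M_3\delta^4+\delta^{-1})^2},
\]
which is the first bound in \eqref{class}. Finally, \eqref{lip} follows from (iii), because $K\leq120M_2\delta^{-2}$.
\end{proof}

\begin{remark}
The applications in \cite{GdL} use a variant, \cite[Theorem~2.9]{GdL}, in which $M_3\delta^4$ is replaced by any $\rho>0$ with
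$8K^4C\delta^{-4}(\rho+8\delta^{-2}\ve_0)^2\leq\rho$, for a suitable constant $C\geq1$. This condition implies
$\rho+8\delta^{-2}\ve_0\leq\delta^4/(8K^4C)$, so the same lines prove that variant with $C=1/\eta$.
\end{remark}

\appendix
\section{Appendix}

\begin{lemma}\label{lem-smooth}
Every solution of \eqref{DNLS} belongs to $C^\infty(\R^N\times\R^+)$.
\end{lemma}

\begin{proof}
For integers $k\geq0$, write $E^k=W^{k,\infty}(\R^N)$ and $E^{k+1/2}=C^{k,1/2}_b(\R^N)$. These spaces are algebras and are stable
under composition with smooth maps. For $\gamma\in\{0,\frac12,1,\dots\}$,
\begin{equation}\label{smoothing}
\norm{G_t*\bh}_{E^{\gamma+3/2}}\leq C_\gamma\,t^{-3/4}\norm{\bh}_{E^\gamma},\qquad0<t\leq1 .
\end{equation}
For integer $\gamma$, this follows by interpolating between $\norm{\grad G_t}_{L^1}\lesssim t^{-1/2}$ and
$\norm{\grad^2G_t}_{L^1}\lesssim t^{-1}$. Otherwise it follows from $\int\grad^2G_t=0$ and
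$\int\abs y^{1/2}\abs{\grad^2G_t(y)}\,dy\lesssim t^{-3/4}$.

By Lemma~\ref{lem-linear}, a solution $\bu$ is given by \eqref{duhamel} with $\f=g(\bu)$. Thus
\[
\bu(t)=G_{t-\tau}*\bu(\tau)+\int_\tau^tG_{t-s}*g(\bu)(s)\,ds,\qquad0<\tau<t .
\]
If $\norm{\bu(t)}_{E^{\gamma+1}}$ is locally bounded on $\R^+$, then so is $\norm{g(\bu)(t)}_{E^\gamma}$, and by
\eqref{smoothing} so is $\norm{\bu(t)}_{E^{\gamma+3/2}}$. The hypothesis holds for $\gamma=0$ since $\bu\in X$. By induction all
space derivatives of $\bu$ are locally bounded, and differentiating the equation gives the same for the time derivatives.
\end{proof}

\end{document}
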